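\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\foc}{\mathfrak{foc}}

\title{Character tables, Hall normalizers and focal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Navarro has asked whether the character table of a finite group determines the order of a Sylow normalizer. We prove that it does within the class of monomial groups, for every prime and without using power maps. The same holds for the normalizers of all Hall subgroups. For arbitrary finite groups we show that the character table determines the generalized decomposition numbers up to basic sets. It follows that the subsections, the focal quotient and the nilpotency of a block are determined, provided that the relevant Cartan matrices are indecomposable as integral quadratic forms.
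\end{abstract}

\section{Introduction}

Brauer's Problem~12 asks how much the character table $X(G)$ of a finite group $G$ knows about a Sylow $p$-subgroup $P$. One of its best known instances is Navarro's question whether $X(G)$ determines $|\N_G(P)|$, or equivalently the number of Sylow $p$-subgroups (see \cite[Section~8]{Moreto} for a recent account). The closest results in the literature are the following.
\begin{enumerate}[(1)]
\item If $G$ is $p$-solvable, then $X(G)$ determines the permutation character $1_P^G$ (Navarro~\cite{NavarroFusion}).
\item If $G$ is solvable, then $X(G)$ determines the prime divisors of $|\N_G(P)|$ (Isaacs--Navarro~\cite{IN}).
\item If $G$ is $p$-solvable, then $X(G)$ together with the $p$-power map determines $|\N_G(P)|$. The table alone suffices if $P$ is abelian or has exponent $p$ (Navarro--Rizo~\cite{NR}).
\end{enumerate}
The difficulty is that $X(G)$ does not determine the power maps. It tells us how many fixed points a $p$-element has on an abelian $p'$-chief factor, but we need the fixed points of the whole group $P$.

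We overcome this difficulty for monomial groups. A chief factor $V$ of a solvable group $G$ is a simple $\FF_qG$-module for some prime $q$, and $\overline{\FF}_q\otimes V$ is a direct sum of Galois conjugate simple modules. We call $V$ \emph{monomial} if these summands are induced from $1$-dimensional modules. Let $\mathcal{M}$ be the class of solvable groups all of whose chief factors are monomial.

The Fitting subgroup $\F(G)$ centralizes every chief factor. Hence, by the Fong--Swan theorem, $G\in\mathcal{M}$ whenever $G/\F(G)$ is an $M$-group. In particular, $\mathcal{M}$ contains all $M$-groups. Every solvable group embeds in an $M$-group by a theorem of Dade, so the Fitting length, the $p$-length and the derived length of $P$ are all unbounded in $\mathcal{M}$.

\begin{Thm}\label{hall}
Let $G,H\in\mathcal{M}$ have the same character table. Let $\pi$ be a set of primes, and let $U\le G$ and $\widetilde U\le H$ be Hall $\pi$-subgroups. Then
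\[\boxed{|\N_G(U)|=|\N_H(\widetilde U)|.}\]
Moreover, corresponding elements of $G$ and $H$ lie in the same number of Hall $\pi$-subgroups.
\end{Thm}

For $\pi=\{p\}$ this answers Navarro's question within the class of $M$-groups. The second assertion settles, for this class, the related question from \cite[Section~8]{Moreto} on the number of Sylow subgroups containing a given element. Both follow from a result on a single chief factor, in which no coprimeness is assumed.

\begin{Thm}\label{fixed}
Let $G$ and $H$ be solvable groups with the same character table. Let $V$ and $W$ be corresponding chief factors of $G$ and $H$, and suppose that both are monomial. If $A\le G$ and $\widetilde A\le H$ satisfy $1_A^G=1_{\widetilde A}^H$, then
\[|\C_V(A)|=|\C_W(\widetilde A)|\qquad\text{and}\qquad |[V,A]|=|[W,\widetilde A]|.\]
\end{Thm}

Navarro and Sambale~\cite{NS} have raised the question whether $X(G)$ determines $|\Z(P)|$ and $|P'|$. Applying Theorem~\ref{fixed} in characteristic $p$, we obtain a partial answer.

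\begin{Cor}\label{center}
Let $G,H\in\mathcal{M}$ have the same character table, and let $P\le G$ and $Q\le H$ be Sylow $p$-subgroups.
\begin{enumerate}[(i)]
\item If $\Phi(G/\mathrm{O}_{p'}(G))=1$, then $\Z(P)\cong\Z(Q)$.
\item If all $p$-factors in some chief series of $G$ are complemented, then $P/P'\cong Q/Q'$.
\end{enumerate}
\end{Cor}

Our proofs use the information on centralizers which is stored in the $p$-sections of the table. In the context of blocks, Sambale~\cite{Sambale} extracted from these sections the elementary divisors of the Cartan matrix of $\C_G(x)$, where $x$ is a $p$-element. We recover the whole integral structure. Recall that a \emph{basic set} of $\C_G(x)$ is a $\ZZ$-basis of $\ZZ\IBr(\C_G(x))$.

\begin{Thm}\label{lattice}
Let $x$ be a $p$-element of an arbitrary finite group $G$. Then $X(G)$ determines $\ZZ\IBr(\C_G(x))$ as a set of functions on the $p$-regular classes of $\C_G(x)$. In particular, it determines the generalized decomposition numbers $d^x_{\chi\phi}$ and the Cartan matrix of $\C_G(x)$ up to basic sets.
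\end{Thm}

Two questions left open in \cite{Sambale} concern the number of subsections of a block $B$ and the order of its focal subgroup $\foc(B)$. We call a Cartan matrix \emph{indecomposable} if no change of basic sets turns it into a block diagonal matrix with more than one block. Sambale has asked whether the Cartan matrix of a block is always indecomposable (see \cite[Section~2]{CartanIII}), and we know of no counterexample. A positive answer would settle both questions.

\begin{Thm}\label{focal}
Let $G$ and $H$ be finite groups with the same character table. Let $B$ and $\widetilde B$ be corresponding $p$-blocks with defect groups $D$ and $\widetilde D$. Suppose that $b$ has indecomposable Cartan matrix for every subsection $(x,b)$ of $B$ or $\widetilde B$. Then the following hold.
\begin{enumerate}[(i)]
\item There is a bijection between the conjugacy classes of subsections of $B$ and of $\widetilde B$ which preserves the generalized decomposition numbers up to basic sets.
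\item $D/\foc(B)\cong\widetilde D/\foc(\widetilde B)$.
\item $B$ is nilpotent if and only if $\widetilde B$ is nilpotent.
\end{enumerate}
\end{Thm}

These results fall short of a complete solution in two respects. First, we do not answer Navarro's question for all solvable groups, and Theorem~\ref{hall} requires both groups to lie in $\mathcal{M}$. (This is automatic if $G/\F(G)$ is supersolvable, since that property is visible in the table.) Second, we have not been able to remove the hypothesis on Cartan matrices from Theorem~\ref{focal}.

\section{Proofs}

We follow the notation of \cite{Navarro}. When $G$ and $H$ have the same character table, we fix bijections between their conjugacy classes and between their irreducible characters which preserve the character values. We use them to identify the class functions of $G$ with those of $H$.

This identification preserves centralizer orders, the lattice of normal subgroups with their orders, and the tables of the quotient groups. By a theorem of Higman, it also preserves the classes of the $\pi$-part and the $\pi'$-part of an element, for every set of primes $\pi$ (see \cite[Theorem~7.16]{Navarro2}).

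Once a prime $p$ is given, we fix a complete discrete valuation ring $\mathcal{O}$ of characteristic $0$ which is large enough for all groups considered and has residue field $k=\overline{\FF}_p$. The restriction of a class function $\chi$ to the $p$-regular elements is denoted by $\chi^0$.

\begin{Lem}\label{sections}
Suppose that $G$ and $H$ have the same character table, and let $x\in G$ and $\widetilde x\in H$ be corresponding $p$-elements.
\begin{enumerate}[(i)]
\item There is a bijection $y\mapsto\widetilde y$ between representatives of the $p$-regular classes of $\C_G(x)$ and of $\C_H(\widetilde x)$ such that $xy$ corresponds to $\widetilde x\widetilde y$.
\item $\bigl(1_{\C_G(x)}^G\bigr)^0=\bigl(1_{\C_H(\widetilde x)}^H\bigr)^0$.
\end{enumerate}
\end{Lem}
\begin{proof}
As $y$ runs through representatives of the $p$-regular classes of $\C_G(x)$, the elements $xy$ represent the classes of $G$ whose $p$-part is conjugate to $x$. Thus (i) follows from Higman's theorem.

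For a $p$-regular element $g\in G$, the formula for induced characters gives
\[1_{\C_G(x)}^G(g)=\sum_y\frac{|\C_G(g)|}{|\C_G(xy)|},\]
where we sum over those representatives $y$ which are $G$-conjugate to $g$. Since $y$ is the $p'$-part of $xy$, the right hand side can be computed from the table.
\end{proof}

The idea behind Theorem~\ref{fixed} is that a monomial module contains a vector with a large stabilizer. By Lemma~\ref{sections}, the permutation character on the orbit of this vector is shared by the other group, and this leaves very few possibilities for the other module.

\begin{proof}[Proof of Theorem~\ref{fixed}]
Write $V=K/L$ with $K,L\unlhd G$. The character $1_{AL}^G$ is the part of $1_A^G$ formed by the irreducible constituents with $L$ in their kernel. Hence the hypotheses pass to $G/L$ and the corresponding quotient of $H$. We may therefore assume that $V$ and $W$ are minimal normal subgroups. They have the same order, which is a power of some prime $p$.

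Let $S$ be a simple summand of $k\otimes V$ with Brauer character $\phi$. Let $\widetilde S$ be a simple summand of $k\otimes W$ with Brauer character $\psi$. By the Fong--Swan theorem, $\IBr(G)$ consists of those restrictions $\chi^0$ with $\chi\in\Irr(G)$ which are not sums of two or more such restrictions. The same holds for $H$. Therefore $\IBr(G)=\IBr(H)$.

Since $V$ is monomial, there are a subgroup $T\le G$ and a linear character $\lambda\in\Irr(T)$ of $p'$-order such that $S$ is induced from the reduction of $\lambda$. Let $T_0:=\Ker(\lambda)$.

\medskip\noindent
\textbf{Step 1:} There is an integer $j$ such that $\psi=\chi^0$, where $\chi:=(\lambda^j)^G$. In particular, $\psi(1)=\phi(1)$.

The group $T_0$ fixes a non-zero vector of $S$. Since taking fixed points commutes with field extensions, there exists $1\ne v\in\C_V(T_0)$. Let $w\in W$ lie in the class corresponding to $v$. Then $w\ne1$, so the conjugates of $w$ generate $W$. Consequently, $k\otimes W$ is a quotient of the permutation module on the class of $w$. By Lemma~\ref{sections}, $\psi$ is a constituent of the Brauer character
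\[\bigl(1_{\C_H(w)}^H\bigr)^0=\bigl(1_{\C_G(v)}^G\bigr)^0.\]
As $T_0\le\C_G(v)$, the character $1_{\C_G(v)}^G$ is a summand of
\[1_{T_0}^G=\sum_{j=1}^{|T:T_0|}(\lambda^j)^G.\]
So $\psi$ is a constituent of $\chi^0$, where $\chi=(\lambda^j)^G$ for some $j$. This gives
\[\psi(1)\le\chi(1)=|G:T|=\phi(1).\]
Since $W$ is monomial as well, the same argument with $G$ and $H$ interchanged gives $\phi(1)\le\psi(1)$. Hence $\psi(1)=\chi(1)$ and $\psi=\chi^0$.

\medskip\noindent
\textbf{Step 2:} We have $\dim\C_S(A)=\dim\C_{\widetilde S}(\widetilde A)$, and the same holds for the dual modules.

For an integer $i$, let $n_i$ be the number of double cosets $TgA$ such that $\lambda^i$ is trivial on $T\cap gAg^{-1}$. Clearly $n_i\ge n_1$ and $n_{-i}=n_i$. Mackey's formula yields
\[[(\lambda^i)^G,1_A^G]=n_i.\]
Since $\lambda$ has $p'$-order, it has the same kernel as its reduction. Thus Mackey's formula over $k$ yields
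\[\dim\C_S(A)=n_1=\dim\C_{S^*}(A).\]

Now we regard $\chi$ as a character of $H$ and choose an $\mathcal{O}H$-lattice $M$ affording it. By Step~1, the reduction of $M$ is simple and isomorphic to $\widetilde S$. The fixed points of $\widetilde A$ on $M$ form a pure sublattice of rank $[\chi,1_{\widetilde A}^H]$. It follows that
\[\dim\C_{\widetilde S}(\widetilde A)\ge[\chi,1_{\widetilde A}^H]=[\chi,1_A^G]=n_j\ge n_1=\dim\C_S(A).\]
The dual lattice $M^*$ gives $\dim\C_{\widetilde S^*}(\widetilde A)\ge n_{-j}\ge\dim\C_{S^*}(A)$ in the same way. The reverse inequalities follow by interchanging $G$ and $H$.

\medskip\noindent
\textbf{Step 3:} Conclusion.

Since $|V|=|W|$ and $\phi(1)=\psi(1)$, the modules $k\otimes V$ and $k\otimes W$ have the same number $a$ of simple summands. Galois conjugate modules have fixed spaces of equal dimension. Hence
\[\dim_{\FF_p}\C_V(A)=a\dim\C_S(A)=a\dim\C_{\widetilde S}(\widetilde A)=\dim_{\FF_p}\C_W(\widetilde A).\]
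Similarly $|\C_{V^*}(A)|=|\C_{W^*}(\widetilde A)|$. As $\C_{V^*}(A)$ is dual to $V/[V,A]$, the second assertion follows.
\end{proof}

It would not be enough to compare the fixed points of single elements. For instance, let $q$ be an odd prime. Let $D_8$ act on $\FF_q^3$ as the sum of its faithful irreducible representation and the linear character whose kernel is cyclic of order $4$. Let $Q_8$ act on $\FF_q^3$ as the sum of its faithful irreducible representation and the trivial one. In both cases every non-trivial element fixes exactly $q$ vectors. However, $D_8$ has one fixed vector, while $Q_8$ has $q$.

Next we show that Theorem~\ref{fixed} applies to Hall subgroups. For Sylow subgroups the following lemma is the result of Navarro~\cite{NavarroFusion} quoted in the introduction. We include a direct proof.

\begin{Lem}\label{perm}
Let $G$ and $H$ be solvable groups with the same character table, and let $U\le G$ and $\widetilde U\le H$ be Hall $\pi$-subgroups. Then $1_U^G=1_{\widetilde U}^H$.
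\end{Lem}
\begin{proof}
We show by induction on $|G|$ that $1_U^G$ can be computed from $X(G)$. Let $V$ be a minimal normal subgroup of $G$. The character $1_{UV}^G$ is inflated from $G/V$, so it is known by induction. If $V$ is a $\pi$-group, then $UV=U$ and we are done.

Let $V$ be a $\pi'$-group. Since $1_U^G$ vanishes outside the $\pi$-elements, it suffices to consider a $\pi$-element $g$. We claim that
\[1_U^G(g)=|\C_V(g)|\cdot 1_{UV}^G(g).\]
For this we count the $g$-fixed points in a fiber of the map $G/U\to G/UV$ over a $g$-fixed point. After conjugating $g$, we may assume that this fiber is $UV/U$ and that $g\in UV$. By Hall's theorem applied to $UV$, we may even assume that $g\in U$. Then, for $v\in V$, the coset $vU$ is fixed by $g$ if and only if $v^{-1}gvg^{-1}\in U\cap V=1$. So the fiber contains exactly $|\C_V(g)|$ fixed points, which proves the claim.

Finally, $|\C_V(g)|=|\C_G(g)|/|\C_{G/V}(gV)|$ by coprime action, and this number is determined by $X(G)$.
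\end{proof}

\begin{proof}[Proof of Theorem~\ref{hall}]
Let $V$ be a minimal normal subgroup of $G$. By the Frattini argument, $\N_G(U)V/V=\N_{G/V}(UV/V)$. Moreover, $\N_V(U)$ equals $V$ if $V$ is a $\pi$-group, and $\C_V(U)$ otherwise. By induction we obtain the well-known formula
\[|\N_G(U)|=|U|\prod_V|\C_V(U)|,\]
where $V$ runs through the $\pi'$-factors of a chief series of $G$. The corresponding normal subgroups form a chief series of $H$. By Lemma~\ref{perm} and Theorem~\ref{fixed}, the two products agree factor by factor.

The number of conjugates of $U$ containing an element $g$ is $1_U^G(g)/|\N_G(U):U|$. So the second assertion follows from the first and Lemma~\ref{perm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{center}]
The class $\mathcal{M}$ is closed under taking quotients.
\begin{enumerate}[(i)]
\item We may assume that $\mathrm{O}_{p'}(G)=1$, and then also $\mathrm{O}_{p'}(H)=1$. Since $\Phi(G)=1$, a theorem of Gasch\"utz shows that $\F(G)=\mathrm{O}_p(G)$ is a direct product $V_1\times\ldots\times V_r$ of minimal normal subgroups of $G$. The corresponding subgroups of $H$ satisfy $\F(H)=\mathrm{O}_p(H)=W_1\times\ldots\times W_r$. The Fitting subgroup of a solvable group contains its centralizer. Therefore
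\[\Z(P)=\C_{V_1}(P)\times\ldots\times\C_{V_r}(P),\qquad\Z(Q)=\C_{W_1}(Q)\times\ldots\times\C_{W_r}(Q).\]
Both groups are elementary abelian. They have the same order by Lemma~\ref{perm} and Theorem~\ref{fixed}.

\item We use induction on $|G|$. Let $V$ be the lowest non-trivial term of the given series, and let $W$ be the corresponding subgroup of $H$. If $V$ is a $p'$-group, we pass to the quotients. Otherwise $V$ is complemented, that is, $V\nleq\Phi(G)$. The character table of a solvable group determines its Frattini subgroup (Garrison~\cite{Garrison}). So $W$ is complemented in $H$. Hence $P=V\rtimes P_1$ and $Q=W\rtimes Q_1$ with $P_1\cong P/V$ and $Q_1\cong Q/W$. Thus
\[P/P'\cong V/[V,P]\times P_1/P_1',\qquad Q/Q'\cong W/[W,Q]\times Q_1/Q_1'.\]
The first factors are isomorphic by Lemma~\ref{perm} and Theorem~\ref{fixed}. The second factors are isomorphic by induction.\qedhere
\end{enumerate}
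\end{proof}

\section{The focal subgroup of a block}

From now on $G$ is an arbitrary finite group. For a $p$-element $x\in G$ we put
\[\Lambda_x:=\ZZ\IBr(\C_G(x)).\]
For a class function $\chi$ of $G$, let $\chi_x$ be the function $y\mapsto\chi(xy)$ on the $p$-regular elements of $\C_G(x)$. If $\chi\in\Irr(G)$, then $\chi_x=\sum_\phi d^x_{\chi\phi}\phi$.

By Lemma~\ref{sections}, the table provides the functions $\chi_x$. It also provides the hermitian form
\[[\alpha,\beta]^0:=\sum_y\frac{\alpha(y)\overline{\beta(y)}}{|\C_G(xy)|},\]
where $y$ runs through representatives of the $p$-regular classes of $\C_G(x)$. The Gram matrix of $\IBr(\C_G(x))$ with respect to this form is the inverse of the Cartan matrix (see \cite[Chapter~2]{Navarro}).

\begin{proof}[Proof of Theorem~\ref{lattice}]
Let $C:=\C_G(x)$, $n:=|G|_p$ and $m:=|G|_{p'}$. Let $R_n$ and $R_m$ be the rings of integers of the cyclotomic fields $\QQ_n$ and $\QQ_m$. The $R_n$-span $\Xi$ of the functions $\chi_x$ with $\chi\in\Irr(G)$ is determined by $X(G)$. We first show that
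\begin{equation}\label{sandwich}
n\Lambda_x\subseteq\Xi\subseteq R_n\Lambda_x.
\end{equation}
The second inclusion holds because $d^x_{\chi\phi}\in R_n$.

For the first, let $\phi\in\IBr(C)$. The class function $\widehat\phi$ of $C$ which equals $n\phi$ on $p$-regular elements and vanishes elsewhere is a generalized character (see \cite[Lemma~2.15]{Navarro}). Since $x\in\Z(C)$, we can define a class function $\theta$ of $C$ by $\theta(g):=\widehat\phi(x^{-1}g)$. For $\psi\in\Irr(C)$ we have $\psi(x)=\omega\psi(1)$ for an $n$-th root of unity $\omega$, and
\[[\theta,\psi]=\overline\omega\,[\widehat\phi,\psi]\in R_n.\]
Hence $\theta^G$ is an $R_n$-linear combination of $\Irr(G)$. The function $\theta$ is supported on elements with $p$-part $x$. So, for $p$-regular $y\in C$, only conjugation by elements of $C$ contributes to $\theta^G(xy)$. It follows that $(\theta^G)_x=n\phi$, and \eqref{sandwich} is proved.

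Now we claim that $\Lambda_x$ consists exactly of those functions $\alpha$ which have values in $R_m$ and satisfy $n\alpha\in\Xi$. The elements of $\Lambda_x$ have these properties by \eqref{sandwich}. Conversely, let $\alpha=\sum_\phi a_\phi\phi$ be such a function. Then $na_\phi\in R_n$ by \eqref{sandwich}. The Brauer character table of $C$ has entries in $\QQ_m$, and it is invertible over $\mathcal{O}$ (see \cite[Lemma~2.4 and Theorem~1.19]{Navarro}). Therefore $a_\phi\in\QQ_m\cap\mathcal{O}$. Since $\QQ_m\cap\QQ_n=\QQ$, we conclude that
\[a_\phi\in\tfrac1n\ZZ\cap\mathcal{O}=\ZZ.\]

Thus $X(G)$ determines $\Lambda_x$. For any basis of $\Lambda_x$, the coordinates of the $\chi_x$ are the generalized decomposition numbers, and the inverse Gram matrix is the Cartan matrix with respect to that basic set.
\end{proof}

Let $B$ be a block of $G$ with maximal Brauer pair $(D,b_D)$ and fusion system $\mathcal{F}$. For $u\in D$, let $(u,b_u)$ be the subsection contained in $(D,b_D)$. Via $u\mapsto(u,b_u)$, the $\mathcal{F}$-conjugacy classes of $D$ correspond to the $G$-conjugacy classes of $B$-subsections. The focal subgroup $\foc(B)$ is generated by the elements $u^{-1}v$ where $u,v\in D$ are $\mathcal{F}$-conjugate.

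Let $\lambda$ be a $G$-invariant complex function on the $B$-subsections. For $\chi\in\Irr(B)$, the class function $\lambda*\chi$ is defined by
\[(\lambda*\chi)_x:=\sum_{b^G=B}\lambda(x,b)\sum_{\phi\in\IBr(b)}d^x_{\chi\phi}\phi.\]
Brou\'e and Puig~\cite{BP} proved that $\lambda*\chi$ is a generalized character if $u\mapsto\lambda(u,b_u)$ is a generalized character of $D$. We need a converse.

Let $\Gamma(B)$ be the set of those $\lambda$ whose values are roots of unity and which satisfy $\lambda(1,B)=1$ and $\lambda*\chi\in\Irr(B)$ for all $\chi\in\Irr(B)$. This is a group under pointwise multiplication.

\begin{Prop}\label{converse}
For every block $B$ we have $\Gamma(B)\cong\Irr(D/\foc(B))$.
\end{Prop}
\begin{proof}
We regard the functions $\lambda$ as $\mathcal{F}$-stable functions on $D$.

Let $\lambda\in\Irr(D/\foc(B))$ and $\chi\in\Irr(B)$. Then $\lambda*\chi$ is a generalized character of $B$ by \cite{BP}. Distinct subsections contribute orthogonally to the norm, so $\lambda*\chi$ has norm $1$. Its degree is $\chi(1)$. Hence it is irreducible, and $\lambda\in\Gamma(B)$.

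Conversely, let $\lambda\in\Gamma(B)$. Let $i$ be a source idempotent of $B$ associated with $(D,b_D)$. For $\chi\in\Irr(B)$, the function $\chi^i(u):=\chi(iu)$ is a character of $D$. We use two facts from Puig's theory (see \cite[\S\S43--44]{Thevenaz}).
\begin{enumerate}[(a)]
\item For $u\in D$ there are integers $m^u_\phi$, independent of $\chi$, such that
\[\chi^i(u)=\sum_{\phi\in\IBr(b_u)}m^u_\phi d^u_{\chi\phi}.\]
\item The source algebra has a simple module of dimension prime to $p$. Since the decomposition map is surjective, $\chi^i(1)$ is prime to $p$ for some $\chi\in\Irr(B)$.
\end{enumerate}
Choose $\chi$ as in (b) and put $\eta:=\chi^i$. By (a), $\lambda\eta=(\lambda*\chi)^i$ is a character of $D$.

Multiplication by $\eta$ is an endomorphism of $\ZZ\Irr(D)$. Its determinant is $\prod_u\eta(u)$, where $u$ runs through representatives of the classes of $D$. As $\eta(u)\equiv\eta(1)$ modulo the maximal ideal of $\mathcal{O}$, this determinant is an integer prime to $p$. So for every $\psi\in\Irr(D)$, the number $[\lambda,\psi]$ is rational with denominator prime to $p$.

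On the other hand, $|D|[\lambda,\psi]$ is an algebraic integer. Hence $[\lambda,\psi]\in\ZZ$. Since $[\lambda,\lambda]=1$ and $\lambda(1)=1$, we conclude that $\lambda$ is a linear character of $D$. It is $\mathcal{F}$-stable, so $\foc(B)\le\Ker(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{focal}]\hfill
\begin{enumerate}[(i)]
\item Let $x\in G$ and $\widetilde x\in H$ be corresponding $p$-elements. By Theorem~\ref{lattice}, we have $\Lambda_x=\Lambda_{\widetilde x}$, with the same form. Let $\Lambda_x(B)$ be the intersection of $\Lambda_x$ with the complex span of the $\chi_x$ for $\chi\in\Irr(B)$. Then $\Lambda_x(B)=\Lambda_{\widetilde x}(\widetilde B)$.

The functions $\chi_x$ with $\chi\in\Irr(G)$ span $\mathbb{C}\Lambda_x$. So Brauer's second main theorem gives the orthogonal decomposition
\[\Lambda_x(B)=\bigoplus_{b^G=B}\ZZ\IBr(b),\]
where $b$ runs through blocks of $\C_G(x)$. The dual of $\ZZ\IBr(b)$ has the Cartan matrix of $b$ as its Gram matrix. A lattice is orthogonally indecomposable if and only if its dual is. By hypothesis, all summands are therefore indecomposable. The same holds for the analogous decomposition of $\Lambda_{\widetilde x}(\widetilde B)$.

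By a theorem of Eichler, a positive definite lattice has only one decomposition into indecomposable orthogonal summands (see \cite[Theorem~6.7.1]{Kitaoka}). Hence there is a bijection $b\mapsto\widetilde b$ such that $\ZZ\IBr(b)=\ZZ\IBr(\widetilde b)$. Letting $x$ run through representatives of the classes of $p$-elements, we obtain (i).

\item The function $(\lambda*\chi)_x$ is obtained from $\chi_x$ by multiplying its component in $\mathbb{C}\IBr(b)$ by $\lambda(x,b)$. So the bijection in (i) is compatible with the operation $*$, and it induces an isomorphism $\Gamma(B)\cong\Gamma(\widetilde B)$. Now Proposition~\ref{converse} applies.

\item Kessar, Linckelmann and Navarro~\cite{KLN} proved that $B$ is nilpotent if and only if
\[\Bigl(\sum_{\chi}\chi(1)^2\Bigr)_p=|G:D|_p^2\,|D:\foc(B)|,\]
where $\chi$ runs through the irreducible characters of height zero in $B$. The left hand side and $|D|$ are determined by the table. The index $|D:\foc(B)|$ is the same for both blocks by (ii).\qedhere
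\end{enumerate}
\end{proof}

The hypothesis on Cartan matrices was used only to separate the summands $\ZZ\IBr(b)$ inside the lattice $\Lambda_x(B)$. Any other way of recognizing these summands in $X(G)$ would make Theorem~\ref{focal} unconditional.

\begin{thebibliography}{99}
\bibitem{BP} M. Brou\'e and L. Puig, \emph{Characters and local structure in $G$-algebras}, J. Algebra 63 (1980), 306--317.
\bibitem{Garrison} S. C. Garrison, \emph{Determining the Frattini subgroup from the character table}, Canad. J. Math. 28 (1976).
\bibitem{IN} I. M. Isaacs and G. Navarro, \emph{Character tables and Sylow normalization}, Arch. Math. (Basel) 78 (2002).
\bibitem{KLN} R. Kessar, M. Linckelmann and G. Navarro, \emph{A characterisation of nilpotent blocks}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{Kitaoka} Y. Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge University Press, 1993.
\bibitem{Moreto} A. Moret\'o, \emph{Alperin's Main Problem of Block Theory}, arXiv:2605.11988.
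\bibitem{Navarro} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.
\bibitem{NavarroFusion} G. Navarro, \emph{Fusion in the character table}, Proc. Amer. Math. Soc. 126 (1998), 65--66.
\bibitem{Navarro2} G. Navarro, \emph{Character theory and the McKay conjecture}, Cambridge University Press, 2018.
\bibitem{NR} G. Navarro and N. Rizo, \emph{A Brauer--Wielandt formula (with an application to character tables)}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{NS} G. Navarro and B. Sambale, \emph{Characters, commutators and centers of Sylow subgroups}, arXiv:2204.04407.
\bibitem{CartanIII} B. Sambale, \emph{Cartan matrices and Brauer's $k(B)$-Conjecture III}, arXiv:1412.7017.
\bibitem{Sambale} B. Sambale, \emph{Character tables and defect groups}, arXiv:2007.04919.
\bibitem{Thevenaz} J. Th\'evenaz, \emph{$G$-algebras and modular representation theory}, Oxford University Press, 1995.
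\end{thebibliography}

\end{document}
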